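\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\newtheorem{iprop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bF}{\bar{\F}}
\newcommand{\ul}{\underline}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ger}{\mathrm{Ger}}

\title{Equivariant higher gerbes with connection\\ and finite subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

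\begin{document}

\maketitle

\begin{abstract}
For a compact Lie group acting on a manifold with finitely generated homology, we show that equivariant higher gerbes with connection are determined by their holonomy along cycles with finite structure group, and that a higher gerbe with connection can be made equivariant as soon as this is possible for each finite subgroup. We find exactly which connected Lie groups have these two properties, and treat further non-compact groups by means of flat bundles.
\end{abstract}

\section{Introduction}

The \textit{equivariant smooth Deligne cohomology} was defined by Gomi \cite{Go}, following ideas of Brylinski \cite{Bry2}. For a Lie group $G$ acting on a manifold $M$, it is the hypercohomology of the simplicial manifold $G^\bullet \times M$ with coefficients in the complex
$$
\bF(n) : \quad \ul{\T} \longrightarrow \ul{A}^1_{rel} \longrightarrow \cdots \longrightarrow \ul{A}^n_{rel}.
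$$
Here $\T$ is the circle group, and relative forms are taken along the fibers of $\pi : G^p \times M \to G^p$. We put $D^n_G = H^n(G^\bullet \times M, \bF(n))$. In low degrees this group has the following meaning.

\begin{iprop}[Gomi \cite{Go}] \label{iprop:Gomi}
Let a Lie group $G$ act on $M$.

(a) $D^1_G$ classifies $G$-equivariant $\T$-bundles with invariant connection.

(b) $D^2_G$ classifies $G$-equivariant gerbes with invariant connective structure and invariant curving.
\end{iprop}

For compact $G$, K\"ubel and Thom \cite{K-T} and Redden \cite{Re} introduced finer groups, which take all components of a Cartan form into account. We denote Redden's groups by $\check{H}^{n+1}_G(M)$.

\begin{iprop}[Park--Redden \cite{P-R}] \label{iprop:PR}
If $G$ is compact, then $\check{H}^3_G(M)$ classifies $G$-equivariant bundle gerbes with equivariant connection in the sense of Meinrenken.
\end{iprop}

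Symmetries of higher gerbes are studied in \cite{B-S,F-R-S}. In that language, Proposition \ref{iprop:Gomi} extends to $(n-1)$-gerbes for every $n$, for formal reasons (Proposition \ref{prop:classify}). Such a classification leaves two questions. Which numerical invariants determine an equivariant object? When does a given object admit an equivariant structure? For circle bundles, the first question has a complete answer.

\begin{iprop}[Lerman--Malkin \cite{L-M}, Ferreiro P\'erez \cite{FP}] \label{iprop:hol}
A $G$-equivariant $\T$-bundle with invariant connection is determined by its equivariant holonomy along paths from $x$ to $gx$, where $x \in M$ and $g \in G$.
\end{iprop}

The second question is treated for circle bundles in \cite{La,Mu}. For gerbes, the known answers are given by successive obstruction classes (\cite[Corollary 5.18]{Go}, \cite{G-S-W}).

In this paper we answer both questions in all degrees by means of \textit{finite} subgroups. Let $G$ have finitely many components, and let $K$ be a maximal compact subgroup. We put $h^p(G) = \dim H^p(\g, \kk)$, the dimension of the relative Lie algebra cohomology with real coefficients. It is zero for all $p \ge 1$ if $G$ is compact. We say that $M$ is \textit{of finite type} if $H_*(M, \Z)$ is finitely generated.

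\begin{ithm} \label{ithm:kernel}
Let a Lie group $G$ with finitely many components act on a manifold $M$ of finite type, and let $n \ge 1$. There is an exact sequence
$$
V^n_G \longrightarrow D^n_G \longrightarrow \prod_{F} D^n_F,
$$
where $F$ runs over the finite subgroups of $G$. Here $V^n_G$ is a real vector space of dimension at most $\sum_{p=1}^n h^p(G)\, b_{n-p}(M)$, and the first map has finitely generated kernel.
\end{ithm}

An equivariant $(n-1)$-gerbe with connection has a holonomy in $\T$ along each \textit{$n$-cycle with structure group $F$} (Definition \ref{dfn:hol}). For $n = 2$, one may take such a cycle to be a principal $F$-bundle over a closed oriented surface, together with an equivariant map to $M$. Our main result is as follows.

\begin{ithm} \label{ithm:main}
Let $G$, $M$ and $n$ be as in Theorem \ref{ithm:kernel}.

(a) Suppose that $h^p(G) = 0$ for $1 \le p \le n$. For two $G$-equivariant $(n-1)$-gerbes with connection, the following are equivalent:
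\begin{enumerate}
\item they are isomorphic;
\item they are isomorphic as $F$-equivariant objects, for each finite $F \subset G$;
\item they have the same holonomy along all $n$-cycles whose structure group is a finite subgroup of $G$.
\end{enumerate}

(b) Suppose that $h^p(G) = 0$ for $1 \le p \le n+1$. An $(n-1)$-gerbe with connection whose curvature is $G$-invariant admits a $G$-equivariant structure if and only if it admits an $F$-equivariant structure for each finite $F \subset G$. If $G$ is compact, the assumption on the curvature can be omitted.

(c) For connected $G$, both conditions on $h^p(G)$ are necessary. If one of them fails, then the corresponding conclusion fails for some $G$-manifold of finite type.
\end{ithm}

No compatibility is required between the isomorphisms in (a), or between the structures in (b), for different $F$. Both parts apply to all compact groups in all degrees, and to $SO_0(d,1)$ for $d \ge n+2$. For ordinary gerbes, both apply to $SL(d, \R)$ with $d \ge 3$, while for $SL(d, \C)$ with $d \ge 2$ part (a) holds and part (b) fails. The finiteness assumption on $M$ cannot be dropped in general (Remark \ref{rem:finite_type}). Part (b) carries over to the groups $\check{H}^{n+1}_G(M)$, and hence to the objects in Proposition \ref{iprop:PR} (Corollary \ref{cor:Redden}).

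When finite subgroups do not suffice, one can use all flat $G$-bundles. This means that the structure group is $G^\delta$, the group $G$ made discrete. We say that $G$ \textit{satisfies $(\mathrm{FM}_n)$} if the homotopy fiber of $BG^\delta \to BG$ has no reduced mod $p$ homology in degrees $\le n$, for every prime $p$. The Friedlander--Milnor conjecture asserts that this always holds.

\begin{ithm} \label{ithm:flat}
(a) Let $G$ be a connected Lie group. The holonomy along flat $G$-bundles over closed surfaces determines $G$-equivariant gerbes with connection, on every $G$-manifold, if and only if $[G,G]$ is closed in $G$.

(b) Let $G$, $M$ and $n$ be as in Theorem \ref{ithm:kernel}. If $G$ has a cocompact lattice and satisfies $(\mathrm{FM}_n)$, then the holonomy along $n$-cycles with structure group $G^\delta$ determines $G$-equivariant $(n-1)$-gerbes with connection.
\end{ithm}

The condition $(\mathrm{FM}_n)$ is known for all $n$ if the identity component of $G$ is solvable (Milnor \cite{Mi}). It is also known for $SL(d,\R)$ and $SL(d,\C)$ when $d$ is large compared with $n$ (Suslin \cite{Su}), and these groups have cocompact lattices \cite{Bo}. For other groups, (b) is conditional on $(\mathrm{FM}_n)$. Part (a) shows that Proposition \ref{iprop:hol}, which holds for all Lie groups, does not extend to gerbes without a hypothesis.

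The topological tools that we use are classical. The combination of the transfer with an approximation of the normalizer of a maximal torus by finite groups is used by Milnor \cite{Mi} and Feshbach \cite{Fe}. Averaging over a cocompact lattice is a standard device in continuous cohomology \cite{B-W}. The integral class, however, does not determine a connection, nor an equivariant structure preserving it. Our contribution is to control this additional information, and to find the exact range in which this is possible.

\bigskip

The paper is arranged as follows.

In Section \ref{sec:review}, we recall the cohomology groups and exact sequences that we need.

In Section \ref{sec:flat}, we study the flat part of $D^n_G$ under restriction to a maximal compact subgroup, to the normalizer of a maximal torus, to finite subgroups, and to $G^\delta$.

In Section \ref{sec:gerbes}, we define equivariant higher gerbes and their holonomy, prove the three theorems, and derive some corollaries.

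\begin{conventions}
Manifolds and Lie groups are finite dimensional and second countable, except that discrete groups may have any cardinality. Actions are smooth. We write $e$ for the trivial group, $M_G$ for $EG \times_G M$, and $A^q(M)$ for the space of real $q$-forms. We identify $\T$ with $\R/\Z$. Statement numbers in \cite{Go} refer to the arXiv version.
\end{conventions}

\section{Review of equivariant smooth Deligne cohomology}
\label{sec:review}

\subsection{Cohomology groups}

Let $\pi^{-1}\ul{\R}$ and $\pi^{-1}\ul{\T}$ be the simplicial sheaves on $G^\bullet \times M$ of smooth functions, with values in $\R$ and $\T$, which are locally constant along $M$. We put
\begin{gather*}
Z^k_G = H^k(G^\bullet \times M, \Z), \qquad
R^k_G = H^k(G^\bullet \times M, \pi^{-1}\ul{\R}), \\
P^k_G = H^k(G^\bullet \times M, \pi^{-1}\ul{\T}).
\end{gather*}
We compute all such groups with the Godement resolution, which is exact and functorial. A homomorphism of Lie groups $H \to G$ then induces a map of complexes. We write $x \mapsto x|_H$ for the map on cohomology, and say that $x$ is a \textit{lift} of $x|_H$. The mapping cones define relative groups $Z^k_{G,H}$, $R^k_{G,H}$ and $P^k_{G,H}$.

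With constant coefficients, these groups are the singular cohomology groups of $M_G$ and of the pair $(M_G, M_H)$, formed with a mapping cylinder \cite{Du}. Suppose that $M$ is of finite type. By the Serre spectral sequence, $Z^k_G$ is finitely generated if $G$ has finitely many components. The same is true of $Z^k_\Gamma$ for a cocompact lattice $\Gamma$ in such a group. Indeed, $\Gamma$ acts properly and cocompactly on the contractible manifold $G/K$, and so it is of type $FP_\infty$.

By the Poincar\'e lemma with parameters, $\ul{A}^*_{rel}$ is a fine resolution of $\pi^{-1}\ul{\R}$. Hence $R^*_G$ is the cohomology of the double complex
\begin{equation} \label{eq:double}
C^\infty(G^p, A^q(M)), \qquad p, q \ge 0,
\end{equation}
whose differentials are the coboundary of smooth group cochains and $d$. A closed invariant $k$-form $\omega$ defines a class $[\omega] \in R^k_G$.

\subsection{Exact sequences}

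The exponential sequence of sheaves gives an exact sequence
\begin{equation} \label{eq:exp}
\cdots \longrightarrow Z^k_G \stackrel{\rho}{\longrightarrow} R^k_G
\stackrel{\exp}{\longrightarrow} P^k_G \stackrel{c}{\longrightarrow} Z^{k+1}_G
\longrightarrow \cdots,
\end{equation}
and a similar one for the relative groups. We also have an exact sequence
\begin{equation} \label{eq:pair}
\cdots \longrightarrow P^k_{G,H} \longrightarrow P^k_G \longrightarrow P^k_H
\stackrel{\partial}{\longrightarrow} P^{k+1}_{G,H} \longrightarrow \cdots,
\end{equation}
and similar ones for $Z$ and $R$. All of them are natural in $G$ and $H$.

\begin{prop}[{\cite[Proposition 4.7]{Go}}]
For $n \ge 1$, there is an exact sequence, natural in $G$,
\begin{equation} \label{eq:curv}
0 \longrightarrow P^n_G \longrightarrow D^n_G \stackrel{\curv}{\longrightarrow}
A^{n+1}(M)^G_{cl} \stackrel{\delta}{\longrightarrow} P^{n+1}_G.
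\end{equation}
\end{prop}

This sequence is induced by the map $d$ from $\bF(n)$ onto the sheaf of closed relative $(n+1)$-forms. Comparing with the analogous sequence for the complex $\ul{\R} \to \ul{A}^1_{rel} \to \cdots \to \ul{A}^n_{rel}$, we see that $\delta(\omega) = \pm \exp[\omega]$.

The inclusion of the last term of $\bF(n)$ gives a map $\iota : A^n(M)^G \to D^n_G$. We have $\curv\, \iota(\beta) = d\beta$, and $\iota(\beta) = \pm\exp[\beta]$ if $\beta$ is closed. The projection to the first term gives the characteristic class $c : D^n_G \to Z^{n+1}_G$.

\section{Properties of the flat part}
\label{sec:flat}

Throughout this section, $G$ has finitely many components, $K \subset G$ is a maximal compact subgroup, and $M$ is of finite type.

\subsection{Relation to a maximal compact subgroup}

We define $V^k_G = \ker( R^k_G \to R^k_e )$. Note that $R^k_e = H^k(M, \R)$.

\begin{lem} \label{lem:R}
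(a) For a compact group $H$, restriction to $e$ identifies $R^k_H$ with $H^k(M, \R)^H$. This holds without any assumption on $M$.

(b) We have $\dim V^k_G \le \sum_{p=1}^k h^p(G)\, b_{k-p}(M)$.

(c) If $h^p(G) = 0$ for $1 \le p \le k+1$, then $R^k_G \to R^k_K$ is surjective.
\end{lem}

\begin{proof}
For a compact group, integration over the group shows that (\ref{eq:double}) is exact in the $p$-direction for $p > 0$. Thus $R^k_H = H^k(A^*(M)^H) = H^k(M, \R)^H$.

In general, we first take cohomology in the $q$-direction. Choose a good cover of $M$. The \v{C}ech--de Rham argument with parameters in $G^p$ gives the cohomology of $M$ with coefficients in the vector space $C^\infty(G^p)$. As $M$ is of finite type, this is $C^\infty(G^p, H^q(M, \R))$. We obtain a spectral sequence converging to $R^*_G$, whose edge map is the restriction to $e$, and whose $E_2$-term is the smooth group cohomology
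$$
E_2^{p,q} = H^p_{sm}(G, H^q(M, \R)).
$$
The van Est theorem states that $H^p_{sm}(G, E) \cong H^p(\g, K; E)$ for a finite dimensional module $E$ (\cite{H-M}, \cite[Chapter IX]{B-W}). The identity component of $G$ acts trivially on $H^q(M, \R)$. Hence $E_2^{p,q}$ is a subspace of $H^p(\g, \kk) \otimes H^q(M, \R)$, which proves (b).

Under the assumption in (c), the targets of all differentials starting from $E^{0,k}_2$ vanish. So $R^k_G$ maps onto $H^k(M, \R)^G = H^k(M, \R)^K = R^k_K$.
\end{proof}

\begin{prop} \label{prop:GK}
(a) The kernel of $P^k_G \to P^k_K$ is $\exp V^k_G$. This subgroup restricts to zero on every compact subgroup of $G$.

(b) If $h^p(G) = 0$ for $1 \le p \le k+1$, then $P^k_G \to P^k_K$ is surjective.
\end{prop}

\begin{proof}
By Lemma \ref{lem:R} (a), $V^k_G$ is the kernel of $R^k_G \to R^k_H$ for any compact subgroup $H$. This gives the second assertion of (a). Since $K \to G$ is a homotopy equivalence, we have $Z^*_G \cong Z^*_K$.

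Suppose that $x \in P^k_G$ and $x|_K = 0$. Then $c(x) = 0$, so that $x = \exp b$. As $\exp (b|_K) = 0$, there is $y \in Z^k_G$ such that $b|_K = \rho(y)|_K$. Thus $b - \rho(y) \in V^k_G$ and $x = \exp(b - \rho(y))$.

Under the assumption in (b), the map $R^k_G \to R^k_K$ is surjective and $R^{k+1}_G \to R^{k+1}_K$ is injective, by Lemma \ref{lem:R}. Now apply the four lemma to (\ref{eq:exp}).
\end{proof}

\subsection{Relation to the normalizer of a maximal torus}

Let $T \subset K$ be a maximal torus, of dimension $r$, and let $N$ be its normalizer in $K$. The group $N$ has identity component $T$ and meets every component of $K$. The manifold $K/N$ is connected and rationally acyclic. In particular its Euler characteristic is $1$.

\begin{lem} \label{lem:transfer}
For each abelian group $B$, there is a homomorphism $\tau : H^k(M_N, B) \to H^k(M_K, B)$ such that
$$
\tau(x|_N) = x, \qquad \tau(y)|_e = y|_e .
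$$
For $B = \Z$, its kernel is finite.
\end{lem}

\begin{proof}
Let $\tau$ be the Becker--Gottlieb transfer of the bundle $M_N \to M_K$ with fiber $K/N$ (\cite{B-G}; see \cite[Chapter IV]{L-M-S} for infinite base complexes). The composition of pull-back and transfer is multiplication by the Euler characteristic of the fiber. This is the first formula.

The transfer commutes with change of base. The pull-back of our bundle along $M \to M_K$ is the product $M \times K/N$. The transfer of this product is induced by a stable map $S^0 \to (K/N)_+$ of degree $\chi(K/N) = 1$. Because $K/N$ is connected, this map is stably homotopic to the inclusion of the point $N \in K/N$. This gives the second formula.

Finally, $Z^k_K \to Z^k_N$ is a rational isomorphism of finitely generated groups. Its cokernel is therefore finite, and it is isomorphic to $\ker \tau$.
\end{proof}

\begin{prop} \label{prop:KN}
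The map $P^k_K \to P^k_N$ is injective. Moreover, $P^k_K$ and $P^k_N$ have the same image in $P^k_e$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:R} (a), we can identify both $R^*_K$ and $R^*_N$ with $H^*(M, \R)^K$. Then $\rho(y)$ is the real class of $y|_e$, so that $\rho \circ \tau = \rho$.

Let $x \in P^k_K$ satisfy $x|_N = 0$. Then $c(x) = \tau(c(x)|_N) = 0$, and so $x = \exp b$. Since $x|_N = 0$, we have $b = \rho(y)$ for some $y \in Z^k_N$. Hence $b = \rho(\tau y)$ and $x = 0$.

Next let $z \in P^k_N$. As $\rho(\tau c(z)) = \rho(c(z)) = 0$, there is $x \in P^k_K$ with $c(x) = \tau c(z)$. The class $c(z - x|_N)$ lies in $\ker \tau$, and so has finite order. It is therefore the Bockstein of a class $u \in H^k(M_N, \R/\Z)$.

For a subgroup $H$, let $j : H^k(M_H, \R/\Z) \to P^k_H$ be induced by the inclusion of the constant sheaf into $\pi^{-1}\ul{\T}$. It is natural in $H$, and $c \circ j$ is the Bockstein map. Thus
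$$
z = x|_N + j(u) + \exp b
$$
for some $b \in R^k_N = R^k_K$. By Lemma \ref{lem:transfer}, the class $x + j(\tau u) + \exp b \in P^k_K$ has the same restriction to $e$ as $z$.
\end{proof}

\subsection{Relation to finite subgroups}

Put $W = N/T$ and $w = |W|$, and write $T[m]$ for the $m$-torsion subgroup of $T$. The class of the extension $N$ in $H^2(W, T)$ is killed by $w$. As $T$ is divisible, this class comes from $H^2(W, T[w])$. So there is a finite subgroup $F_1 \subset N$ such that $F_1 T = N$ and $F_1 \cap T = T[w]$. For $s \ge 1$, we define a finite subgroup of $N$ by
$$
F_s = F_1 \cdot T[ws].
$$
We have $N/F_s = T/T[ws]$, and $F_s \subset F_t$ if $s$ divides $t$.

\begin{lem} \label{lem:divisible}
For all $k$, $s$ and $m$, the following hold.

(a) The map $c : P^k_{N,F_s} \to Z^{k+1}_{N,F_s}$ is an isomorphism. In particular, $P^k_{N,F_s}$ is finitely generated.

(b) The image of $Z^k_{N,F_{m^r}} \to Z^k_{N,F_1}$ is contained in $m Z^k_{N,F_1}$. The same is true with $P$ in place of $Z$.
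\end{lem}

\begin{proof}
Since $F_s T = N$ and $T$ is connected, the groups $F_s$ and $N$ have the same invariants in $H^*(M, \R)$. By Lemma \ref{lem:R} (a), we have $R^*_{N,F_s} = 0$. The relative form of (\ref{eq:exp}) gives (a).

For (b), we take $(EN \times M)/F_s$ as a model of $M_{F_s}$. It is a bundle over $M_N$ with fiber $N/F_s$. The Serre spectral sequence of its fiberwise mapping cylinder converges to $H^*(M_N, M_{F_s}; \Z/m)$, and has
$$
E_2^{p,q} = H^p\big(M_N, \tilde{H}^{q-1}(N/F_s, \Z/m)\big),
$$
with local coefficients. This term vanishes unless $2 \le q \le r+1$. Hence, in each total degree, the filtration has at most $r$ steps.

The map $M_{F_s} \to M_{F_{sm}}$ over $M_N$ is given on fibers by $T/T[ws] \to T/T[wsm]$. This is isomorphic to the $m$th power map of $T$, and so it induces zero on reduced cohomology with coefficients in $\Z/m$. Therefore
$$
H^k(M_N, M_{F_{sm}}; \Z/m) \longrightarrow H^k(M_N, M_{F_s}; \Z/m)
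$$
is zero on $E_2$, and raises the filtration by at least one. A composition of $r$ such maps is zero. Thus the image of $Z^k_{N,F_{m^r}}$ in $Z^k_{N,F_1}$ has zero reduction modulo $m$, that is, it lies in $m Z^k_{N,F_1}$. The assertion for $P$ follows from (a).
\end{proof}

\begin{prop} \label{prop:finite}
(a) If $x \in P^k_K$ restricts to zero on every $F_s$, then $x = 0$.

(b) If $u \in P^k_e$ lifts to $P^k_{F_s}$ for every $s$, then $u$ lifts to $P^k_K$.

(c) There is an integer $s$, depending only on $k$ and the action, with the following properties. In (a), the single subgroup $F_s$ suffices if $x$ has finite order. In (b), it suffices if a positive multiple of $u$ lifts to $P^k_K$. Any positive multiple of $s$ has the same properties.
\end{prop}

\begin{proof}
By Proposition \ref{prop:KN}, we may replace $K$ by $N$.

Let $L$ be the image of $P^k_{N,F_1} \to P^k_N$, a finitely generated group. If $x$ vanishes on $F_{m^r}$, then $x$ comes from $P^k_{N,F_{m^r}}$ by (\ref{eq:pair}). Lemma \ref{lem:divisible} shows that $x \in mL$. Since $\bigcap_m mL = 0$, we obtain (a).

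For (b), consider the finitely generated group
$$
Q = P^{k+1}_{N,F_1} \big/ \partial \big( \ker (P^k_{F_1} \to P^k_e) \big).
$$
If $u$ has a lift $u_1 \in P^k_{F_1}$, let $o(u) \in Q$ be the class of $\partial u_1$. It is independent of the lift and additive in $u$. By (\ref{eq:pair}), it vanishes if and only if $u$ lifts to $P^k_N$. If $u$ lifts to $u' \in P^k_{F_{m^r}}$, we can take $u_1 = u'|_{F_1}$. Then $\partial u_1$ is the image of $\partial u' \in P^{k+1}_{N,F_{m^r}}$, so that $o(u) \in mQ$ by Lemma \ref{lem:divisible}. If this holds for all $m$, then $o(u) = 0$.

For (c), choose $m$ which kills the torsion subgroups of $L$ and $Q$, and put $s = m^r$. Then $mL$ and $mQ$ are torsion free, while the assumptions say that $x$ and $o(u)$ have finite order. The last assertion holds because $F_s \subset F_{st}$.
\end{proof}

\subsection{Relation to the underlying discrete group}

\begin{prop} \label{prop:lattice}
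If $G$ has a cocompact lattice $\Gamma$ and satisfies $(\mathrm{FM}_n)$, then $P^n_G \to P^n_{G^\delta}$ is injective.
\end{prop}

\begin{proof}
First, we show that $R^*_G \to R^*_\Gamma$ is injective. In homogeneous form, (\ref{eq:double}) is $C^\infty(G^{p+1}, A^q(M))^G$, and the restriction map factors as
$$
C^\infty(G^{p+1}, A^q(M))^G \subset C^\infty(G^{p+1}, A^q(M))^\Gamma
\longrightarrow \mathrm{Map}(\Gamma^{p+1}, A^q(M))^\Gamma .
$$
Averaging over $G/\Gamma$ with the invariant probability measure gives a left inverse of the inclusion, which commutes with both differentials. The second map is a quasi-isomorphism for each $q$. Indeed, $C^\infty(G^{\bullet+1}, A^q(M))$ is a resolution of $A^q(M)$. Its terms are $\Gamma$-acyclic, by a partition of unity for the free and proper action of $\Gamma$ on $G^{p+1}$.

Secondly, the maps $M_{G^\delta} \to M_G$ and $BG^\delta \to BG$ have the same homotopy fiber. By $(\mathrm{FM}_n)$ and the Serre spectral sequence, $H^{n+1}(M_G, M_{G^\delta}; \Z/m) = 0$ for all $m$. So $Z^{n+1}_{G,G^\delta}$ is divisible, and its image in the finitely generated group $Z^{n+1}_{G,\Gamma}$ is zero.

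Now let $x \in P^n_G$ vanish on $G^\delta$. It comes from a class in $P^n_{G,G^\delta}$, whose image in $P^n_{G,\Gamma}$ we denote by $\xi$. By the second step, $c(\xi) = 0$, and so $\xi = \exp b$ with $b \in R^n_{G,\Gamma}$. By the first step, $b$ maps to zero in $R^n_G$. Hence $x = 0$.
\end{proof}

\section{Equivariant higher gerbes}
\label{sec:gerbes}

\subsection{Higher gerbes with connection and their holonomy}

For a manifold $S$, consider the global sections of the Godement resolution of $\bF(n)$ on $S \times M$. Let $\Ger_n(S)$ be the simplicial abelian group obtained from this complex by shifting by $n$, truncating at degree zero, and applying the Dold--Kan correspondence. Its points are the smooth families, parametrized by $S$, of $(n-1)$-gerbes with connection on $M$; compare \cite{B-S}. An action of $G$ on $M$ makes $\Ger_n(G^\bullet)$ a cosimplicial space.

\begin{dfn}
A \textit{$G$-equivariant $(n-1)$-gerbe with connection} over $M$ is a point of the homotopy limit of $\Ger_n(G^\bullet)$. Two of them are \textit{isomorphic} if they lie in the same component.
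\end{dfn}

Thus such an object consists of an $(n-1)$-gerbe with connection and a smooth family of connection preserving isomorphisms with its translates, together with all higher coherence data. The next statement is formal, and we do not claim it as new.

\begin{prop} \label{prop:classify}
For any Lie group $G$, the isomorphism classes of $G$-equivariant $(n-1)$-gerbes with connection form the group $D^n_G$, naturally in $G$.
\end{prop}

\begin{proof}
The functor from complexes to spaces used above is the derived mapping space out of $\Z[-n]$, so it preserves homotopy limits. The homotopy limit of a cosimplicial complex is its total complex, which here computes $H^*(G^\bullet \times M, \bF(n))$. The group of components is the cohomology in degree $n$.
\end{proof}

By Proposition \ref{iprop:Gomi}, for $n = 1, 2$ we recover the isomorphism classes considered in \cite{Go}. An $(n-1)$-gerbe with connection admits a $G$-equivariant structure exactly when its class in $D^n_e$ lifts to $D^n_G$.

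\begin{dfn} \label{dfn:hol}
Let $\Gamma$ be a discrete group acting on $M$. An \textit{$n$-cycle with structure group $\Gamma$} consists of a principal $\Gamma$-bundle $\tilde{Y} \to Y$ over a manifold, a smooth equivariant map $f : \tilde{Y} \to M$, and a smooth singular $n$-cycle $z$ in $Y$. For $x \in D^n_\Gamma$, the pull-back $f^*x$ descends to an ordinary smooth Deligne class on $Y$, that is, to a differential character \cite{Bry1,C-S}. Its value on $z$ is the \textit{holonomy} of $x$ along the cycle.
\end{dfn}

The holonomy of a class in $D^n_G$ is defined by restricting it to a finite subgroup, or to $G^\delta$. The following is the usual argument for differential characters.

\begin{lem} \label{lem:hol}
A class $x \in D^n_\Gamma$ is zero if and only if all its holonomies are trivial. For $n = 2$, it is enough to take for $z$ the fundamental cycles of closed oriented surfaces $Y$.
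\end{lem}

\begin{proof}
Suppose that the holonomies are trivial. Trivial bundles over the boundaries of small $(n+1)$-balls in $M$ show that $\curv(x) = 0$. Since $\Gamma$ is discrete, $x$ then lies in
$$
P^n_\Gamma = H^n(M_\Gamma, \R/\Z) = \Hom(H_n(M_\Gamma, \Z), \R/\Z).
$$
A class in $H_n(M_\Gamma, \Z)$ is carried by a finite complex. After thickening the complex, it is represented by a cycle in a manifold $Y$ mapping to $M_\Gamma$. For $n = 2$ we can take a closed oriented surface. Up to homotopy, a map $Y \to M_\Gamma$ is given by a principal $\Gamma$-bundle and a section of the associated bundle with fiber $M$, and the section can be chosen smooth. The holonomy along the resulting cycle is the value of $x$ on the homology class. Hence $x = 0$.
\end{proof}

\subsection{Classification by finite subgroups}

\begin{proof}[Proof of Theorem \ref{ithm:kernel}]
A class in $D^n_G$ which vanishes on the trivial subgroup has zero curvature. By (\ref{eq:curv}), the kernel of $D^n_G \to \prod_F D^n_F$ is therefore the kernel of $P^n_G \to \prod_F P^n_F$. Propositions \ref{prop:finite} (a) and \ref{prop:GK} (a) give, for every $k$,
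\begin{equation} \label{eq:kernel}
\ker \Big( P^k_G \longrightarrow \prod_F P^k_F \Big) = \exp V^k_G .
\end{equation}
The bound on the dimension is Lemma \ref{lem:R} (b). The kernel of $\exp$ is $\rho(Z^n_G)$, which is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ithm:main}]
(a) The assumption gives $V^n_G = 0$. So the first two conditions are equivalent by Theorem \ref{ithm:kernel} and Proposition \ref{prop:classify}. The last two are equivalent by Lemma \ref{lem:hol}.

(b) The condition is clearly necessary. Conversely, let $x \in D^n_e$ have $G$-invariant curvature $\omega$, and let $x_F \in D^n_F$ be a lift of $x$ for each finite $F$. By the naturality of (\ref{eq:curv}), the class $\delta(\omega) \in P^{n+1}_G$ vanishes on every $F$. As $V^{n+1}_G = 0$, we get $\delta(\omega) = 0$ from (\ref{eq:kernel}). So there is $y \in D^n_G$ with curvature $\omega$.

Put $u = x - y|_e \in P^n_e$. For each $F$, the class $x_F - y|_F$ has zero curvature, and is thus a lift of $u$ to $P^n_F$. By Proposition \ref{prop:finite} (b), $u$ lifts to $P^n_K$. By Proposition \ref{prop:GK} (b), it lifts to some $v \in P^n_G$. Then $y + v$ is a lift of $x$.

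If $G$ is compact, the elements of finite order are dense in $G$. Each of them preserves $\omega$, so that $\omega$ is automatically invariant.

(c) Let $G$ be connected, and suppose that $h^p(G) \ne 0$ for some $p \ge 1$. Below, $S$ is a torus with trivial action, and $\nu$ is a volume form on $S$ of total volume one. For a $G$-manifold $X$, integration over $S$ maps the double complex (\ref{eq:double}) of $X \times S$ to that of $X$. It commutes with the differentials up to sign.

First let $p \le n$, and take $M = S$ of dimension $n - p$. By the van Est theorem, there is a smooth real $p$-cocycle $f$ on $G$ which is not a coboundary. The class of $f \nu$ lies in $V^n_G$, and integration over $S$ shows that it is not zero. Since $\exp$ has countable kernel, $\exp V^n_G \ne 0$. So the conclusion of (a) fails.

Next let $p \le n+1$, and take $M = G/K \times S$ with $\dim S = n+1-p$. Choose a closed form $\alpha \in A^p(G/K)^G$ representing a non-zero class in $H^p(\g, \kk)$, and put $\omega = \alpha \wedge \nu$. The action on $G/K$ is proper, so $A^*(G/K)^G$ is quasi-isomorphic to the double complex (\ref{eq:double}) of $G/K$ \cite[Chapter IX]{B-W}. Integration over $S$ then shows that $[\omega] \ne 0$ in $R^{n+1}_G$. After rescaling $\alpha$, we can assume that $[\omega]$ is not in the countable group $\rho(Z^{n+1}_G)$. Then $\delta(\omega) \ne 0$, and no class in $D^n_G$ has curvature $\omega$.

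As $G/K$ is contractible, we can write $\omega = d\beta$. Put $x = \iota(\beta) \in D^n_e$. Because $G$ acts trivially on $H^n(M, \R)$, the map $g \mapsto [g^*\beta - \beta]$ is a homomorphism from $G$ to this vector space. It vanishes on each finite subgroup $F$. Hence the average $\beta_F$ of $\beta$ over $F$ differs from $\beta$ by an exact form, and $\iota(\beta_F) \in D^n_F$ is a lift of $x$. So the conclusion of (b) fails.
\end{proof}

When the obstruction has finite order, one subgroup is enough.

\begin{cor}
Let $G$ be compact, $M$ of finite type, and $n \ge 1$. There is a finite subgroup $F \subset G$ with the following property. Suppose that a positive tensor power of an $(n-1)$-gerbe with connection admits a $G$-equivariant structure. Then the gerbe itself admits one if and only if it admits an $F$-equivariant structure.
\end{cor}

\begin{proof}
Take $F = F_s$, where $s$ satisfies Proposition \ref{prop:finite} (c) for $k = n$ and $k = n+1$. Let $x \in D^n_e$ lift to $D^n_F$, and suppose that $l x = y'|_e$ with $l \ge 1$ and $y' \in D^n_G$. The curvature $\omega$ of $x$ is invariant. The class $\delta(\omega)$ is killed by $l$ and vanishes on $F$, so it is zero. Choose $y \in D^n_G$ with curvature $\omega$. Then $u = x - y|_e$ lifts to $P^n_F$, and $lu$ lifts to $y' - ly \in P^n_G$. Hence $u$ lifts to $P^n_G$, and $x$ lifts to $D^n_G$.
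\end{proof}

\begin{rem} \label{rem:finite_type}
Theorem \ref{ithm:main} (a) can fail if $M$ is not of finite type. Let $M$ be an open manifold homotopy equivalent to the mapping telescope of self-maps of the circle of degrees $2, 3, 4, \ldots$, and let $G = \T$ act trivially. Then $H^j(M, \R) = 0$ for $j \ge 2$, while $H^2(M, \Z) = \mathrm{Ext}(\Q, \Z)$ is non-zero and divisible. By Lemma \ref{lem:R} (a) and (\ref{eq:exp}), we have $P^3_H \cong H^4(BH \times M, \Z)$ for every closed subgroup $H \subset \T$. The cross product of $c_1 \in H^2(B\T, \Z)$ with a non-zero class $y \in H^2(M, \Z)$ is non-zero. It vanishes on the subgroup of order $m$, since $y$ is divisible by $m$ and $m c_1$ restricts to zero.
\end{rem}

\subsection{Classification by flat bundles}

\begin{lem} \label{lem:extension}
For a connected Lie group $G$, the following are equivalent:
\begin{enumerate}
\item $[G,G]$ is closed;
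\item every central extension of Lie groups $\T \to \tilde{G} \to G$ which splits as an extension of abstract groups splits smoothly.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $[G,G]$ is closed and that $\tilde{G}$ splits abstractly. Then $[\tilde{G}, \tilde{G}]$ meets $\T$ trivially. So $[\tilde{G}, \tilde{G}] \to [G,G]$ is a bijective homomorphism of connected Lie groups, hence an isomorphism. Thus $[\tilde{G}, \tilde{G}]$ is the image of a continuous section over a closed subset of $G$, and is closed. The abelian Lie group $\tilde{G}/[\tilde{G}, \tilde{G}]$ contains $\T$ as a closed subgroup. The identity character of $\T$ therefore extends to a continuous character of $\tilde{G}$, whose kernel splits the extension.

Conversely, write $G = G_1/\Pi$ with $G_1$ simply connected, and let $\phi : G_1 \to G_1/[G_1,G_1] \cong \R^k$ be the projection. If $[G,G]$ is not closed, then $\phi(\Pi)$ is not discrete. So $\phi(\Pi)$ is a free abelian group whose rank $t$ exceeds the dimension $t'$ of its linear span. The restrictions of continuous characters of $\R^k$ form the image of a Lie group homomorphism $\R^{t'} \to \Hom(\phi(\Pi), \T) \cong \T^t$, which is not surjective. Choose a character $\chi$ outside this image. Since $\T$ is divisible, $\chi \circ \phi : \Pi \to \T$ extends to an abstract character of $G_1$. It does not extend to a continuous one. Hence the associated extension $G_1 \times_\Pi \T$ of $G$ splits abstractly, but not smoothly.
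\end{proof}

\begin{proof}[Proof of Theorem \ref{ithm:flat}]
By Lemma \ref{lem:hol}, the holonomy determines a class exactly when $D^n_G \to D^n_{G^\delta}$ is injective. The kernel of this map lies in $P^n_G$, so (b) follows from Proposition \ref{prop:lattice}.

For (a), we use Proposition \ref{iprop:Gomi} (b) and the geometric description in \cite[Section 5.2]{Go}. Suppose that $[G,G]$ is closed, and let $x \in D^2_G$ vanish on $G^\delta$. As $G$ preserves each component of $M$, we may assume that $M$ is connected.

Choose a $G^\delta$-equivariant trivialization. It trivializes the underlying gerbe with connection. The $G$-equivariant structure then becomes a smooth $\T$-bundle $L \to G \times M$ with a flat connection along $M$, together with an associative multiplication
$$
L_{(g, hm)} \times L_{(h, m)} \longrightarrow L_{(gh, m)}
$$
preserving the connections. The rest of the trivialization is a multiplicative family of parallel sections $\eta_g$ of $L|_{\{g\} \times M}$, with no regularity in $g$. To prove that $x = 0$, we need such a family depending smoothly on $g$.

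Let $\tilde{G}$ be the set of pairs $(g, \sigma)$, where $\sigma$ is a parallel section of $L|_{\{g\} \times M}$. Since the sections $\eta_g$ exist, evaluation at a base point $m_0$ identifies $\tilde{G}$ with the smooth $\T$-bundle $L|_{G \times \{m_0\}}$. Parallel transport depends smoothly on parameters, so the evaluation map $\tilde{G} \times M \to L$ is smooth. Hence the multiplication of $L$ makes $\tilde{G}$ a Lie group, which is a central extension of $G$ by $\T$. The family $\eta$ splits it abstractly. By Lemma \ref{lem:extension} it has a smooth splitting, and this is the required family.

Conversely, an equivariant gerbe over a point is a central extension by $\T$, and it is trivial exactly when the extension splits. If $[G,G]$ is not closed, Lemma \ref{lem:extension} thus gives a non-zero class in $D^2_G$ which vanishes on $G^\delta$.
\end{proof}

\begin{rem}
A group with non-closed commutator subgroup is $G = (\widetilde{SL}(2,\R) \times \T)/\Z$, where $\Z$ is generated by a generator of the center of the first factor paired with an element of infinite order in the second. For this group there is a non-trivial equivariant gerbe over a point, all of whose holonomies along flat bundles are trivial.
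\end{rem}

\subsection{Relation to differential equivariant cohomology}

Let $G$ be compact, and let $(\Omega^*_G(M), d_G)$ be the Cartan complex. For $\eta \in \Omega^k_G(M)$, we write $\eta_0 \in A^k(M)^G$ for its component of polynomial degree zero. We use the following properties of Redden's groups \cite{Re}. There is an exact sequence
$$
\Omega^n_G(M) \stackrel{a}{\longrightarrow} \check{H}^{n+1}_G(M)
\stackrel{c}{\longrightarrow} Z^{n+1}_G \longrightarrow 0,
$$
in which $\ker a$ consists of the closed forms representing integral equivariant classes. There is a curvature map to $\Omega^{n+1}_G(M)$, whose composition with $a$ is $d_G$. These maps are natural in $G$. For a finite group $F$, the group $\check{H}^{n+1}_F(M)$ is the Deligne cohomology $D^n_F$ of the orbifold $[M/F]$, and $a$ corresponds to $\iota$.

\begin{cor} \label{cor:Redden}
Let $G$ be compact, $M$ of finite type, and $n \ge 1$.

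(a) A class $x \in D^n_e$ lifts to $\check{H}^{n+1}_G(M)$ if and only if it lifts to $D^n_F$ for each finite subgroup $F \subset G$.

(b) A class in $\check{H}^{n+1}_G(M)$ vanishes on all finite subgroups if and only if it is of the form $a(\eta)$ with $\eta_0 = 0$.
\end{cor}

\begin{proof}
(a) Necessity follows from naturality. Conversely, Theorem \ref{ithm:main} (b) gives a lift $y \in D^n_G$ of $x$. Choose $\check{y} \in \check{H}^{n+1}_G(M)$ with $c(\check{y}) = c(y)$. On the subgroup $F_1$, the difference of $y$ and $\check{y}$ is $\iota(\beta)$ for some $\beta \in A^n(M)^{F_1}$. The form $d\beta$ is a difference of curvatures, and so is $G$-invariant.

Let $\bar{\beta}$ be the average of $\beta$ over $G$. Then $\beta - \bar{\beta}$ is closed. Its cohomology class is $G$-invariant, because $F_1$ meets every component of $G$, and it has average zero. So $\beta - \bar{\beta}$ is exact, and $\check{y} + a(\bar{\beta})$ is a lift of $x$.

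(b) The restriction of $a(\eta)$ to a finite subgroup is $\iota(\eta_0)$, which proves sufficiency. Conversely, let $\check{y}$ vanish on all finite subgroups. By Lemma \ref{lem:divisible} (b), the class $c(\check{y})|_N$ is divisible by every $m$ in the finitely generated group $Z^{n+1}_N$. It is therefore zero, and $c(\check{y}) = 0$ by Lemma \ref{lem:transfer}. Write $\check{y} = a(\eta)$.

The class $\iota(\eta_0) \in D^n_G$ vanishes on all finite subgroups, so it is zero by Theorem \ref{ithm:kernel}. Hence $\eta_0$ is closed and $[\eta_0] = \rho(y)$ for some $y \in Z^n_G$. Represent $y$ by a closed Cartan form $\zeta$. Then $\zeta_0 - \eta_0 = d\gamma$ for an invariant form $\gamma$. Replacing $\zeta$ by $\zeta - d_G \gamma$, we can assume that $\zeta_0 = \eta_0$. Now $\check{y} = a(\eta - \zeta)$, as required.
\end{proof}

Combining (a) for $n = 2$ with Proposition \ref{iprop:PR}, we see that a bundle gerbe with connection over $M$ is isomorphic to one underlying a $G$-equivariant bundle gerbe with equivariant connection if and only if it can be made equivariant for each finite subgroup of $G$.

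\begin{thebibliography}{99}

\bibitem{B-G} J. C. Becker and D. H. Gottlieb, \textit{The transfer map and fiber bundles}. Topology 14 (1975), 1--12.

\bibitem{Bo} A. Borel, \textit{Compact Clifford--Klein forms of symmetric spaces}. Topology 2 (1963), 111--122.

\bibitem{B-W} A. Borel and N. Wallach, \textit{Continuous cohomology, discrete subgroups, and representations of reductive groups}. Second edition, Amer. Math. Soc., 2000.

\bibitem{Bry1} J.-L. Brylinski, \textit{Loop spaces, characteristic classes and geometric quantization}. Birkh\"auser, 1993.

\bibitem{Bry2} J.-L. Brylinski, \textit{Gerbes on complex reductive Lie groups}. arXiv:math/0002158.

\bibitem{B-S} S. Bunk and C. S. Shahbazi, \textit{Higher geometric structures on manifolds and the gauge theory of Deligne cohomology}. arXiv:2304.06633.

\bibitem{C-S} J. Cheeger and J. Simons, \textit{Differential characters and geometric invariants}. Lecture Notes in Math. 1167, Springer, 1985, 50--80.

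\bibitem{Du} J. L. Dupont, \textit{Curvature and characteristic classes}. Lecture Notes in Math. 640, Springer, 1978.

\bibitem{FP} R. Ferreiro P\'erez, \textit{Equivariant holonomy of $U(1)$-bundles}. arXiv:1905.02664.

\bibitem{Fe} M. Feshbach, \textit{The Segal conjecture for compact Lie groups}. Topology 26 (1987), 1--20.

\bibitem{F-R-S} D. Fiorenza, C. L. Rogers and U. Schreiber, \textit{Higher $U(1)$-gerbe connections in geometric prequantization}. Rev. Math. Phys. 28 (2016).

\bibitem{G-S-W} K. Gaw\c{e}dzki, R. R. Suszek and K. Waldorf, \textit{Global gauge anomalies in two-dimensional bosonic sigma models}. arXiv:1003.4154.

\bibitem{Go} K. Gomi, \textit{Equivariant smooth Deligne cohomology}. Osaka J. Math. 42 (2005), 309--337. arXiv:math/0307373.

\bibitem{H-M} G. Hochschild and G. D. Mostow, \textit{Cohomology of Lie groups}. Illinois J. Math. 6 (1962), 367--401.

\bibitem{K-T} A. K\"ubel and A. Thom, \textit{Equivariant differential cohomology}. arXiv:1510.06392.

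\bibitem{La} J. Lackman, \textit{The van Est map on geometric stacks}. arXiv:2205.02109.

\bibitem{L-M} E. Lerman and A. Malkin, \textit{Equivariant differential characters and symplectic reduction}. arXiv:0807.0058.

\bibitem{L-M-S} L. G. Lewis, J. P. May and M. Steinberger, \textit{Equivariant stable homotopy theory}. Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{Mi} J. Milnor, \textit{On the homology of Lie groups made discrete}. Comment. Math. Helv. 58 (1983), 72--85.

\bibitem{Mu} I. Mundet i Riera, \textit{Lifts of smooth group actions to line bundles}. arXiv:math/0002123.

\bibitem{P-R} B. Park and C. Redden, \textit{A classification of equivariant gerbe connections}. arXiv:1709.06003.

\bibitem{Re} C. Redden, \textit{Differential Borel equivariant cohomology via connections}. arXiv:1602.06921.

\bibitem{Su} A. A. Suslin, \textit{On the $K$-theory of local fields}. J. Pure Appl. Algebra 34 (1984), 301--318.

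\end{thebibliography}

\end{document}
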